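# DIRECT ENERGY TRANSFER TO POLYMERS OF ARBITRARY CONFORMATION: EXACT DECAY LAWS FOR IMMOBILE AND DIFFUSING DONORS

Claude

*Autonomous unpublished manuscript*

> We consider an excited donor surrounded by frozen, randomly placed chains that carry acceptors. For an immobile donor we determine the logarithm of the decay function up to universal factors, at all times and for all conformations. For fractal chains obeying two bounds on the distance between pairs of acceptors, we prove that the variational optimal-fluctuation method is asymptotically exact, uniformly in the chain length and in the donor's diffusion coefficient. For chains with a scaling limit this yields the exact amplitudes and the crossovers between four decay laws.

The decay of a donor among independently placed acceptors has been understood since Förster's work¹, and its extension to fractal media² made direct energy transfer (DET) a probe of structure. For a diffusing donor among independent acceptors, the exact long-time laws are due to Donsker and Varadhan³, Pastur⁴ and Ôkura⁵; Fukushima⁶ has obtained finer results for slowly decaying rates.

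Less is known when the acceptors are attached to polymers. For an immobile donor, Gaussian chains have been solved exactly⁷˒⁸. For chains of fractal dimension $d_f$ in $d$ dimensions and a transfer rate proportional to $r^{-s}$, Oshanin, De Coninck, Blumen, Burlatsky and Moreau⁹ predicted a stretched exponential with exponent $z=(d-d_f)/(s-d_f)$, followed by a Förster law. They used Lifshitz's optimal-fluctuation method¹⁰ with an estimated probability of a spherical void and a uniform acceptor density outside it. That argument controls neither the error nor the amplitude. Trapping of diffusing particles by polymers is reviewed in Ref. 11. The closest recent rigorous work that we know of concerns the capacity of the Wiener sausage¹². In polymer language it treats infinite Brownian chains at vanishing density in $d\ge5$.

Here we treat general chains, which need be neither Gaussian nor Markovian, and we allow the donor to diffuse. We prove a decay formula that requires no assumption on the conformations, Eq. (3). Our main result, Eq. (21), is that the optimal-fluctuation method in variational form is exact to leading order. From it we obtain the prediction of Ref. 9 with its amplitude, Eq. (25), the corresponding law for a diffusing donor, Eq. (26), and the crossover function, Eq. (24). We end with planar self-avoiding walks.

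Let us first specify the model. Let $s>d\ge2$ and $w(x)=|x|^{-s}$, and measure lengths in units of the spacing of acceptors along a chain. Each chain carries $N$ acceptors at positions $x+X_1,\dots,x+X_N$. The points $x$ form a Poisson process of density $n_p$, and the conformations $(X_j)$ are drawn independently from a common law. We put $n_A=n_pN$. The donor follows a Brownian path $x_D$ with diffusion coefficient $D\ge0$, and its decay function is

$$\Phi(t)=\Big\langle \exp\Big(-W\int_0^t du\sum_j w(x_D(u)-r_j)\Big)\Big\rangle ,\tag{1}$$

where $r_j$ runs over all acceptors. For any function $U\ge0$, Poisson statistics give $\langle \exp(-\sum_jU(r_j))\rangle=e^{-\mathcal F(U)}$ with

$$\mathcal F(U)=n_p\int dx\,\Big\langle1-\exp\Big(-\sum_{j=1}^NU(x+X_j)\Big)\Big\rangle .\tag{2}$$

For $D=0$ the decay function is therefore $\Phi_0=\exp(-\mathcal F(Wt\,w))$.

Below, $B_r$ is the ball of radius $r$, $v_d=|B_1|$, $\rho_r=1_{B_r}/|B_r|$, and $\|\cdot\|$ is the $L^2$ norm. A star denotes convolution, and $0\cdot\infty=0$. The positive constants $c,C$ may change from line to line.

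We take the immobile donor first. For a given conformation define

$$\xi(y)=\inf\Big\{r>0:\ Wt\sum_{k=1}^N(r+|y-X_k|)^{-s}\le1\Big\},\qquad \xi_j=\xi(X_j).$$

Thus $\xi_j$ is the distance out to which the chain quenches a donor near its $j$-th acceptor. The definition gives the identity

$$\min\Big\{1,\ Wt\sum_jw(y-X_j)\Big\}=Wt\sum_j\big(\xi(y)+|y-X_j|\big)^{-s}.$$

By the triangle inequality, $|\xi(y)-\xi(y')|\le|y-y'|$. Hence $\xi(y)+|y-X_j|$ lies between $\max(\xi_j,|y-X_j|)$ and three times this number. We integrate the identity over $y$ and use $(1-e^{-1})\min(1,v)\le1-e^{-v}\le\min(1,v)$. It follows that *for every law of conformations, every $N$ and every $t>0$,*

$$\frac{1-e^{-1}}{3^{s}}\,\Psi\ \le\ -\ln\Phi_0(t)\ \le\ \Psi,\qquad \Psi=\frac{s\,v_d}{s-d}\,n_AWt\,\Big\langle\frac1N\sum_j\xi_j^{\,d-s}\Big\rangle .\tag{3}$$

Equation (3) shows that the gyration radius $R_g\sim N^{1/d_f}$ alone does not fix the exponent. Let $1<d_f<d$, and fold a chain into a regular array of parallel rods filling a cube of side $N^{1/d_f}$. The spacing $b$ of the rods diverges with $N$. For $1\ll Wt\ll b^{s-1}$ every $\xi_j$ is of order $(Wt)^{1/(s-1)}$. The exponent is then $(d-1)/(s-1)$, whatever the value of $d_f$. Some condition on the interior of the chain is therefore necessary.

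We now allow $D\ge0$. Call a *profile* a nonnegative function $f\in H^1(\mathbb R^d)$ with bounded support and $\|f\|=1$. The variational form of the optimal-fluctuation method⁴˒¹³ is based on

$$\mathcal V(t)=\inf_f\big\{Dt\,\|\nabla f\|^2+\mathcal F(Wt\,w*f^2)\big\}.\tag{4}$$

Two bounds of a standard type hold at all times:

$$e^{-\mathcal V(t)}\le\Phi(t)\le\Phi_0(t).\tag{5}$$

The right one is Jensen's inequality for the time average in (1). For the left one, let $H=-Dt\,\Delta+Wt\sum_jw(\cdot-r_j)$. By the Feynman–Kac formula and stationarity, $\langle (e^{-H}1)(y)\rangle=\Phi$ for every $y$. Jensen's inequality and the symmetry and positivity of the kernel of $e^{-H}$ give

$$e^{-(f,Hf)}\le(f,e^{-H}f)\le\int f^2\,e^{-H}1 .$$

Averaging proves the bound. Here and below, the singularities of the potential are handled by truncation and monotone convergence.

We shall show that the left bound in (5) is sharp for fractal chains. By this we mean chains for which, with some $1\le d_f<d$ and $\beta>1$,

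$$\langle|X_i-X_j|^d\rangle\le C|i-j|^{d/d_f},\qquad {\rm Prob}(|X_i-X_j|\le r)\le C\Big(\frac{r^{d_f}}{|i-j|}\Big)^{\beta}\tag{6}$$

for all $i\ne j$ and $r\ge1$. We keep $W$, $n_A$, a number $D_0$ and the constants in (6) fixed. The length $N$, the law of conformations and $D\in[0,D_0]$ may vary arbitrarily with $t$.

Put $M(r)=\min(r^{d_f},N)$. For $r\ge1$, and for any block of $\ell$ consecutive acceptors, (6) implies

$$m(r):=\frac1N\sum_{i,j}{\rm Prob}(|X_i-X_j|\le r)\le CM(r),\qquad \langle({\rm diam})^d\rangle\le C\ell^{d/d_f}.\tag{7}$$

The first bound follows by summation. For the second, split each displacement within the block into increments over dyadic intervals. The $L^d$ norm of the diameter is then at most $C\sum_{2^n\le \ell}(\ell\,2^{-n}2^{nd/d_f})^{1/d}$. Since $d>d_f$, this is at most $C\ell^{1/d_f}$.

The size $L$ of the optimal void will be the unique solution of

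$$\theta+\kappa=1,\qquad \theta=\frac{WtM(L)}{L^s},\qquad \kappa=\frac{DtM(L)}{n_AL^{d+2}} .\tag{8}$$

Write $M=M(L)$ and $G=n_AL^d/M$. For $Wt\ge1$ we have $L\ge(Wt)^{1/s}$. Consequently, as $t\to\infty$,

$$G\ge n_AL^{d-d_f}\to\infty,\qquad G/t=n_AWL^{d-s}+DL^{-2}\to0 .\tag{9}$$

We divide lengths by $L$ and represent a chain by the measure $\gamma=M^{-1}\sum_j\delta_{x+X_j/L}$, writing $\gamma(U)=\int U\,d\gamma$. These measures form a Poisson process of intensity $G\nu$, where $\nu$ is the product of $(M/N)\,dx$ and the law of conformations. In particular, $\int\nu(d\gamma)\,\gamma(U)=\int U$. Define

$$\mathcal C_L(U)=\int\nu(d\gamma)\,\big(1-e^{-\gamma(U)}\big).\tag{10}$$

In these units

$$H=-\kappa G\Delta+\theta\sum_\gamma w*\gamma,\qquad \mathcal V=G\inf_f\big\{\kappa\|\nabla f\|^2+\mathcal C_L(\theta\,w*f^2)\big\}.$$

The functional $\mathcal C_L$ is increasing and translation invariant, and $\mathcal C_L(aU)\le a\,\mathcal C_L(U)$ for $a\ge1$. Its increment $\mathcal C_L(U+U')-\mathcal C_L(U)$ decreases when $U$ increases, so that

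$$\mathcal C_L(U+U')-\mathcal C_L(U)\le\mathcal C_L(U')\le\int U' .\tag{11}$$

Three geometric estimates are needed. For the first, cover a chain by at most $2N/\ell$ blocks of exactly $\ell\le N$ acceptors. The translates of a block that meet $B_r$ have volume at most $v_d(r+{\rm diam}/L)^d$. Taking $\ell=\lfloor M(rL)\rfloor$ and using (7), we get

$$\nu\big(\gamma(B_r)>0\big)\le Cr^{d-d_f},\qquad 1/L\le r\le1 .\tag{12}$$

By covering, the measure of the chains that meet any fixed bounded set is also bounded.

For the second, let $K$ be a compact subset of a bounded open set $\Omega$, at distance $a$ from the complement of $\Omega$. Take $\ell=\lceil\alpha M\rceil$ with $0<\alpha<1$. A chain that meets $K$ but has $\gamma(\Omega)<\alpha$ contains a block that meets $K$ and has unscaled diameter at least $aL$. This is impossible if $\ell=1$, and otherwise $\ell\le2\alpha M$. By (7), the measure of such chains is at most

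$$C_{K,a}\,(M/\ell)\,\ell^{d/d_f}L^{-d}\le C'_{K,a}\,\alpha^{d/d_f-1}.$$

All other chains meeting $K$ have $e^{-k\gamma(\Omega)}\le e^{-k\alpha}$. Thus for each $\varepsilon>0$ there is a $k$, independent of $t$ and of $h\ge0$, such that

$$\mathcal C_L(\infty1_K+h)\le\mathcal C_L(k1_\Omega+h)+\varepsilon .\tag{13}$$

For the third, let $A$ be a subset of a unit cube. Then $\int\nu(d\gamma)\,\gamma(A)^2\le|A|\,m(\sqrt d\,L)/M\le C|A|$. Applying $1-e^{-v}\ge v-v^2/2$ to a small multiple of $\gamma(A)$ gives

$$\mathcal C_L(1_A)\ge c|A| .\tag{14}$$

Consider now any sequence of systems with $t\to\infty$. By (11), the functionals $\mathcal C_L$ are 1-Lipschitz on the separable space of nonnegative integrable functions. We may therefore pass to a subsequence along which $\kappa\to\bar\kappa$, $\theta\to\bar\theta=1-\bar\kappa$, and $\mathcal C_L(h)\to\mathcal C(h)$ for every such function $h$.

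For general $U\ge0$ let $\mathcal C(U)$ be the supremum of $\mathcal C(h)$ over integrable $0\le h\le U$. This extension is increasing and subadditive, and $\mathcal C(aU)\le a\,\mathcal C(U)$ for $a\ge1$. It is continuous along increasing sequences $U_n\uparrow U$, because $\mathcal C(h)\le\mathcal C(U_n)+\int(h-U_n)_+$. We will prove that both $\mathcal V/G$ and $-G^{-1}\ln\Phi$ converge to

$$\chi=\inf_f\big\{\bar\kappa\|\nabla f\|^2+\mathcal C(U_f)\big\},\qquad U_f=\infty1_{\{f>0\}}+\bar\theta\,w*f^2 .\tag{15}$$

We first bound $\mathcal V$ from above. The difficulty is that the void $\{f>0\}$ may be perforated on all scales, and we must show that filling the small holes costs nothing. Let $A$ be bounded and measurable, let $b>0$, and let $\Omega_a$ be the open set $\{\rho_a*1_A>b\}$. We claim that, whenever $U=\infty$ on $A$,

$$\limsup_{a\to0}\ \mathcal C(U+\infty1_{\Omega_a})\le\mathcal C(U).\tag{16}$$

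Put $A_y=A+y$. The definition of $\Omega_a$ gives $\int dy\,\rho_a(y)\,\gamma(A_y\cap\Omega_a)\ge b\,\gamma(\Omega_a)$. By concavity of $1-e^{-v}$, for every $k'>0$,

$$b\,\big(1-e^{-k'\gamma(\Omega_a)}\big)\le\int dy\,\rho_a(y)\big(1-e^{-k'\gamma(A_y)}\big).$$

Let $h\ge k1_A$ be integrable. Multiply the left side by $e^{-\gamma(h)}$ and the right side by the larger factor $e^{-k\gamma(A)}$, and integrate over $\nu$. Since $k1_A+k'1_{A_y}\le(k+k')1_{A_y}+k1_{A\setminus A_y}$, translation invariance and (11) give

$$b\,\big[\mathcal C_L(h+k'1_{\Omega_a})-\mathcal C_L(h)\big]\le\mathcal C_L\big((k+k')1_A\big)-\mathcal C_L(k1_A)+k\sup_{|y|\le a}|A\setminus A_y| .$$

Let $t\to\infty$, and then $h\uparrow U$ and $k'\to\infty$. The last term vanishes as $a\to0$. The remaining error is $\mathcal C(\infty1_A)-\mathcal C(k1_A)$. It vanishes as $k\to\infty$, since $\mathcal C(\infty1_A)$ is finite by (12). This proves (16).

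Take a profile $f$ and put $A=\{f>0\}$. We may assume $f$ bounded, because truncating and renormalizing it raises the expression in (15) by at most a factor arbitrarily close to one. Set $\psi=(\rho_a*f-\delta)_+$. Then

$$\|\nabla\psi\|\le\|\nabla f\|,\qquad \psi^2\le\rho_a*f^2,\qquad \|\psi\|\le1,$$

and $\|\psi\|\to1$ when first $a\to0$ and then $\delta\to0$.

Fix $J\ge1$, and let $K$ be the closed $Ja$-neighbourhood of the support of $\psi$. On that support $\rho_a*1_A\ge\delta/\sup f$. Hence

$$K\subset\Omega:=\{\rho_{(J+1)a}*1_A>b\},\qquad b=\frac{\delta}{2(J+1)^d\sup f}.$$

Outside $K$, the function $w*\psi^2$ is integrable and is at most $(1+1/J)^s\,w*f^2$. Using the profile $\psi/\|\psi\|$ and then (13), we obtain

$$\|\psi\|^2\limsup\ \mathcal V/G\le\bar\kappa\|\nabla f\|^2+(1+1/J)^s\,\mathcal C(U_f+\infty1_\Omega).$$

Let $a\to0$, using (16), and then $\delta\to0$ and $J\to\infty$. The result is

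$$\limsup\ \mathcal V/G\le\chi .\tag{17}$$

We turn to the converse, namely that no other arrangement of the chains protects the donor better. If $\bar\kappa=0$, then (5) gives $\liminf(-G^{-1}\ln\Phi)\ge\mathcal C(w)$. A profile supported in $B_{r^2}$, with $r<1$, satisfies $U_f\le\infty1_{B_r}+(1-r)^{-s}w$. Letting $r\to0$ and using (12), we get $\chi\le\mathcal C(w)$. Together with (5) and (17), this proves the desired convergence and shows that $\chi=\mathcal C(w)$ in this case.

For $\bar\kappa>0$ the main step is to show that a nearly empty region is as costly as an empty one. Let $S$ be the union of the balls of radius $1/L$ around all rescaled acceptors. We claim that for a bounded measurable set $A$, an integrable $h\ge0$ and numbers $k,\varepsilon>0$, there is an $\eta>0$ such that, for large $t$,

$$\Big\langle 1_{\{|A\cap S|\le\eta\}}\ e^{-\sum_\gamma\gamma(h)}\Big\rangle\le \exp\big(-G\,[\mathcal C(k1_A+h)-\varepsilon]\big).\tag{18}$$

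To prove this, let $p_\gamma=\rho_{1/L}*\gamma$. For every $y$,

$$\int\nu(d\gamma)\,p_\gamma(y)=1,\qquad \int\nu(d\gamma)\,p_\gamma(y)^2\le \frac{L^d\,m(2)}{v_dM}\le CG .$$

The truncation $q_\gamma=\min(p_\gamma,\lambda G)$ therefore satisfies $\int\nu(d\gamma)\,(p_\gamma-q_\gamma)(y)\le C/\lambda$.

We insert the chains at independent times $u_\gamma$, uniform in $[0,1]$. Let $S_u$ be the part of $S$ produced before time $u$, and put

$$Y_\gamma(u)=\gamma(h)+k\int_{A\setminus S_u}q_\gamma .$$

This integrand is nonnegative and predictable. The exponential supermartingale of a Poisson process then gives

$$\Big\langle\exp\Big(-\sum_\gamma Y_\gamma(u_\gamma)+G\int_0^1du\int\nu(d\gamma)\big(1-e^{-Y_\gamma(u)}\big)\Big)\Big\rangle\le1 .$$

Suppose that $|A\cap S|\le\eta$. The parts of $A$ newly covered by different chains are disjoint, so

$$\sum_\gamma Y_\gamma(u_\gamma)\le\sum_\gamma\gamma(h)+k\lambda G\eta .$$

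Also, $\int_{A\setminus S_u}q_\gamma\ge\int_Ap_\gamma-\int_A(p_\gamma-q_\gamma)-\int_{A\cap S_u}p_\gamma$. The set $S_u$ is held fixed in the integral over $\nu$, and therefore

$$\int\nu(d\gamma)\big(1-e^{-Y_\gamma(u)}\big)\ge\mathcal C_L(h+k\rho_{1/L}*1_A)-Ck|A|/\lambda-k\eta .$$

The first term on the right tends to $\mathcal C(h+k1_A)$. Choosing $\lambda$ large and then $\eta$ small proves (18).

Next we confine the donor to a box, as in the work of Gärtner and König¹⁴. Average its starting point over a unit cube. The rescaled path leaves the concentric cube of side $G^2$ with probability at most $Ce^{-cG^3}$. By the Cauchy–Schwarz inequality, the other paths contribute at most $G^de^{-\Lambda^*}$, where $\Lambda^*$ is the lowest Dirichlet eigenvalue of $H$ in the large cube.

Choose a smooth partition of unity $\sum_i\zeta_i^2=1$, with supports in cubes of fixed side $R\ge1$ and with $\sum_i|\nabla\zeta_i|^2\le C/R^2$. The localization identity

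$$(f,Hf)=\sum_i(\zeta_if,H\zeta_if)-\kappa G\sum_i\|f\nabla\zeta_i\|^2$$

shows that $\Lambda^*+CG/R^2$ is at least the smallest of the Dirichlet eigenvalues of at most $CG^{2d}$ small cubes. By stationarity,

$$\Phi\le Ce^{-cG^3}+CG^{3d}e^{CG/R^2}\langle e^{-\Lambda}\rangle ,\tag{19}$$

where $\Lambda$ is the infimum of $(f,Hf)$ over profiles supported in one cube $Q$ of side $R$.

Fix a finite $\chi'$ with $0<\chi'<\chi$. The set $\mathcal K$ of profiles supported in $Q$ with $\|\nabla f\|^2\le2\chi'/\bar\kappa$ is compact in $L^2$. For each $g\in\mathcal K$, monotone convergence provides $k,\delta,\varepsilon>0$ such that

$$\bar\kappa\|\nabla g\|^2+\mathcal C(k1_A+h)\ge\chi'+2\varepsilon,$$

where $A=\{g>\delta\}$ and $h=(1-\delta)\,\bar\theta\,\min(w,k)*g^2$. Take $\eta$ from (18). There is a radius $0<\sigma\le\delta\sqrt\eta/2$ such that, for large $t$, every $f\in\mathcal K$ with $\|f-g\|<\sigma$ has the following three properties.

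(i) $\kappa\|\nabla f\|^2\ge\bar\kappa\|\nabla g\|^2-\varepsilon$. This follows from lower semicontinuity.

(ii) $\theta\,w*f^2\ge h$ everywhere. Indeed, $\int|f^2-g^2|\le2\sigma$, and the ratio of the largest to the smallest value of $\min(w(x-y),k)$ over $y\in Q$ is bounded uniformly in $x$.

(iii) If $(f,Hf)\le\chi'G$, then $|A\cap S|\le\eta$. Indeed, the potential in $H$ is at least $Wt$ on $S$, so by (9)

$$\delta|A\cap S|^{1/2}\le\|g1_S\|\le\sigma+(\chi'G/Wt)^{1/2}\le2\sigma .$$

Finitely many of these neighbourhoods cover $\mathcal K$, and they do not depend on $t$. If $\Lambda<\chi'G$, some $f\in\mathcal K$ has $(f,Hf)\le\min(\Lambda+1,\chi'G)$. Let $g$ be the centre of a neighbourhood containing $f$. By (i)–(iii),

$$e^{-\Lambda}\le e^{1-G(\bar\kappa\|\nabla g\|^2-\varepsilon)}\ 1_{\{|A\cap S|\le\eta\}}\ e^{-\sum_\gamma\gamma(h)} .$$

Summing over the centres and applying (18), we get $\langle e^{-\Lambda}\rangle\le C_{R,\chi'}\,e^{-\chi'G}$. We insert this in (19) and let $t\to\infty$, then $R\to\infty$ and $\chi'\uparrow\chi$. Thus

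$$\liminf\,(-G^{-1}\ln\Phi)\ge\chi .\tag{20}$$

It remains to bound $\chi$. A fixed profile supported in $B_{1/2}$ gives $\chi\le C$, by (11) and (12). If $\bar\kappa<1/2$, then (5) and (14) give $-\ln\Phi\ge cG$ directly. If $\bar\kappa\ge1/2$, we apply the Hölder and Sobolev inequalities in unit cubes $Q'$ tiling space and sum over the cubes:

$$1\le C\,(1+\|\nabla f\|^2)\,\sup_{Q'}|Q'\cap\{f>0\}|^{1/d}.$$

Hence either $\|\nabla f\|\ge1$, or $\mathcal C(U_f)\ge c$ by (14). It follows that $\chi\ge c$.

By (5), (17) and (20), every sequence of systems has a subsequence along which $\mathcal V/G$ and $-G^{-1}\ln\Phi$ have a common limit in $[c,C]$. This proves our main result. *Under conditions (6), as $t\to\infty$,*

$$\boxed{\ -\ln\Phi(t)=(1+o(1))\,\mathcal V(t),\qquad cG\le\mathcal V(t)\le CG,\ }\tag{21}$$

*uniformly in $N$, in $D\in[0,D_0]$ and in the law of conformations.*

To obtain amplitudes, suppose in addition that the chains have a scaling limit. That is, they are segments of one two-sided sequence $(X_j)$ with stationary increments, and the finite-dimensional distributions of $n^{-1/d_f}(X_{\lfloor nu\rfloor}-X_0)$ converge to those of a process $Z_u$, $u\in\mathbb R$. This process is self-similar and has stationary increments. By (6) and Kolmogorov's criterion it has a continuous version. All these assumptions hold for rods, for freely jointed chains in $d\ge3$, and for fractional Gaussian chains with any $1<d_f<d$, which are a common model of swollen coils.

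Let $N/L^{d_f}\to T\in[0,\infty]$. We identify the limit $\mathcal C=\mathcal C^T$. By (11) it suffices to consider Lipschitz functions $h$ of compact support.

For finite $T$, divide the chain into $n$ nearly equal blocks and move each acceptor to the first site of its block. By (6), this changes $\mathcal C_L(h)$ by at most $C_h(T/n)^{1/d_f}+o(1)$. What remains is the average of a bounded continuous function of $n$ positions. Letting $t\to\infty$ and then $n\to\infty$, we find $\mathcal C^0(h)=\int(1-e^{-h})$ and, for $T>0$,

$$\mathcal C^T(h)=\frac{\mu}{T}\int dx\,\Big\langle1-\exp\Big(-\frac1\mu\int_0^Th(x+Z_u)\,du\Big)\Big\rangle,\qquad\mu=\min(1,T).\tag{22}$$

For $T=\infty$, cut the chain into disjoint blocks of $\lfloor T'M\rfloor$ acceptors, with $T'\ge1$ fixed. The leftover piece contributes at most $(T'M/N)\int h$, which tends to zero. Let $a_i=1-e^{-\gamma_i(h)}$, where $\gamma_i$ is the part of $\gamma$ in block $i$. Then

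$$0\le\sum_ia_i-\Big[1-\prod_i(1-a_i)\Big]\le\sum_{i<j}\gamma_i(h)\gamma_j(h).$$

The $\nu$-integral of $\sum_ia_i$ tends to $\mathcal C^{T'}(h)$. At most $CN\min(1,k/T'M)$ pairs of acceptors at separation $k$ belong to different blocks. By (6), the integral of the right side is therefore asymptotically at most

$$C_h\int_0^\infty\min(1,u/T')\,\min(1,u^{-\beta})\,du,$$

which vanishes as $T'\to\infty$. Thus $\mathcal C^\infty=\lim_{T'\to\infty}\mathcal C^{T'}$.

To compute this limit we use the device behind the harmonic mean formula¹⁵. In (22) write $1-e^{-v}=v\,\varphi(v)$, with $\varphi(v)=(1-e^{-v})/v$. Expand the factor $v$ as an integral along the chain, and move the origin of the chain to the point of integration. Stationarity of the increments and dominated convergence give, for every integrable $h\ge0$,

$$\mathcal C^\infty(h)=\int dy\ h(y)\,\Big\langle\varphi\Big(\int_{-\infty}^\infty h(y+Z_u)\,du\Big)\Big\rangle .\tag{23}$$

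Denote by $\chi(\bar\kappa,T)$ the value of (15) with $\mathcal C=\mathcal C^T$. We have shown that, *if $t\to\infty$ with $\kappa\to\bar\kappa$ and $N/L^{d_f}\to T$, then*

$$-\ln\Phi(t)\sim\chi(\bar\kappa,T)\ \frac{n_AL^d}{\min(L^{d_f},N)},\qquad 0<\chi(\bar\kappa,T)<\infty .\tag{24}$$

From here on, $\sim$ means that the ratio of the two sides tends to one. The crossover function $\chi$ depends on the chains only through their scaling limit.

Let us examine the four limiting regimes. For $\bar\kappa=0$ and $T=\infty$ the amplitude is $\mathcal C^\infty(w)$. Insert $h=\min(w,k)$ in (23). Since $\varphi$ decreases, the region $|y|<r$ contributes at most $\mathcal C^\infty(h1_{B_r})\le Cr^{d-d_f}$, uniformly in $k$. Outside this region dominated convergence applies. Hence (23) holds for $h=w$ as well.

For $y=re$ with $|e|=1$, self-similarity shows that the argument of $\varphi$ is distributed as $r^{d_f-s}I_e$, where

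$$I_e=\int_{-\infty}^\infty|e+Z_u|^{-s}\,du .$$

The radial integral is elementary, and we obtain

$$\boxed{\ -\ln\Phi(t)\sim\frac{\Gamma(1-z)}{d-d_f}\Big(\int_{|e|=1}de\,\langle I_e^{\,z-1}\rangle\Big)\,n_A(Wt)^z,\qquad z=\frac{d-d_f}{s-d_f}.\ }\tag{25}$$

For $D=0$ this holds throughout the range $1\ll Wt\ll N^{s/d_f-1}$. It then also holds uniformly in the density, because $\ln\Phi_0$ is proportional to $n_A$. As a check, for rods in $d=3$ the amplitude reduces to $\pi\Gamma(1-z)\big(\int(1+u^2)^{-s/2}du\big)^z$. Direct integration over the plane normal to a rod gives the same value.

For $\bar\kappa=1$ and $T=\infty$, put $h=k1_A$ in (23) and let $k\to\infty$. This gives

$${\rm cap}(A):=\mathcal C^\infty(\infty1_A)=\int_A\Big\langle \frac1{\tau_A(y)}\Big\rangle dy,\qquad \tau_A(y)=\int_{-\infty}^\infty1_A(y+Z_u)\,du .$$

Here $\tau_A(y)$ is the contour length that a chain through $y$ has inside $A$. The decay law becomes

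$$\boxed{\ -\ln\Phi(t)\sim\inf_f\big[\|\nabla f\|^2+{\rm cap}\{f>0\}\big]\ n_A\Big(\frac{Dt}{n_A}\Big)^{z'},\qquad z'=\frac{d-d_f}{d+2-d_f}.\ }\tag{26}$$

It does not depend on $W$ or $s$. The exponent is the one suggested by the void probability used in Ref. 9; the argument above proves it and supplies the amplitude.

For $T=0$ each chain acts as a point. The cases $\bar\kappa=0$ and $\bar\kappa=1$ give, respectively,

$$-\ln\Phi\sim v_d\,\Gamma(1-d/s)\,n_p(WNt)^{d/s},$$

$$-\ln\Phi\sim\inf_f\big[\|\nabla f\|^2+|\{f>0\}|\big]\,n_p\Big(\frac{Dt}{n_p}\Big)^{d/(d+2)}.\tag{27}$$

These are the Förster and Donsker–Varadhan laws, here valid also when $N$ grows with $t$.

The method also applies to true self-avoiding chains in the plane. We use Theorem 1.1 of a recent preprint¹⁶, on which nothing else in this paper depends. It concerns the uniform self-avoiding walk with $n$ steps on the honeycomb lattice. For all $\delta,k>0$ and large $n$, with probability at least $1-C_{\delta,k}n^{-k}$, the following hold for all $1\le r\le n$. Every disc of radius $r$ centred on the walk contains at most $n^\delta r^{4/3}$ of its vertices, and the walk can be covered by at most $n^\delta(1+nr^{-4/3})$ discs of radius $r$.

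Place an acceptor on each vertex and fix $D$. Put $s^*=s$ if $D=0$ and $s^*=\min(s,4)$ if $D>0$. Let $r=t^{1/(s^*-4/3)}$, and suppose that $r^{4/3}\le N\le t^p$ for some fixed $p$. A profile of width $r$ in (4), together with the covering bound, gives

$$\mathcal V\le C\big(Dt\,r^{-2}+n_AWt\,r^{2-s}+n_AN^\delta r^{2/3}\big)\le CN^\delta r^{2/3}.$$

For the opposite inequality, note that our proof of $-\ln\Phi\ge cG$ used (6) only through the bounds $m(2)\le C$ and $m(\sqrt d\,L)\le CM$. Define $M$, $L$ and $G$ with any $d_f\in(4/3,2)$. The first bound holds by self-avoidance. The second follows from the quoted theorem with small $\delta$, since $L$ exceeds a positive power of $N$. By (9),

$$G\ge c\max(L^{2-d_f},\,tL^{2-s^*})\ge c\,t^{(2-d_f)/(s^*-d_f)}.$$

Letting $\delta\to0$ and $d_f\downarrow4/3$, we conclude that

$$-\ln\Phi(t)=t^{\,2/(3s^*-4)+o(1)}.\tag{28}$$

For dipolar transfer, $s=6$, the exponent is $1/7$ for an immobile donor and $1/4$ for a diffusing one.

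We close with the range of validity of these laws. By (8), $\kappa/\theta=DL^{s-d-2}/(n_AW)$. Diffusion of the donor thus has no effect at leading order when $s<d+2$, and changes only the amplitude when $s=d+2$. For dipolar transfer in three dimensions it dominates once $L\gg n_AW/D$. As long as $L\ll R_g$, the exponents $2/5$, $4/13$ and $1/4$ for $d_f=1$, $5/3$ and $2$ are then replaced by $1/2$, $2/5$ and $1/3$. A value of $d_f$ extracted from DET data can therefore be too small if the donor's motion is ignored. As in Ref. 9, interactions between different chains are neglected. For the three-dimensional self-avoiding walk, conditions (6) are expected to hold but are not proved, so (21) is conditional in that case. Equations (3) and (5) hold for it unconditionally.

---

1. T. Förster, Z. Naturforsch. **4a** (1949) 321.
2. J. Klafter and A. Blumen, J. Chem. Phys. **80** (1984) 875.
3. M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. **28** (1975) 525.
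4. L. A. Pastur, Theor. Math. Phys. **32** (1977) 615.
5. H. Ôkura, Proc. Japan Acad. A **57** (1981) 155.
6. R. Fukushima, *Annealed Brownian motion in a heavy tailed Poissonian potential*, arXiv:1107.2315.
7. S. F. Burlatsky, G. S. Oshanin and A. V. Mogutov, Phys. Rev. Lett. **65** (1990) 3205.
8. G. Oshanin, A. Blumen, M. Moreau and S. F. Burlatsky, J. Chem. Phys. **103** (1995) 9864.
9. G. Oshanin, J. De Coninck, A. Blumen, S. F. Burlatsky and M. Moreau, *Direct energy transfer in systems of polymerized acceptors*, arXiv:cond-mat/9608011.
10. I. M. Lifshitz, Adv. Phys. **13** (1964) 483.
11. G. Oshanin, M. Moreau and S. Burlatsky, Adv. Colloid Interface Sci. **49** (1994) 1.
12. M. van den Berg, E. Bolthausen and F. den Hollander, *Large deviations for the capacity of the Wiener sausage*, arXiv:2612.27033.
13. R. Friedberg and J. M. Luttinger, Phys. Rev. B **12** (1975) 4460.
14. J. Gärtner and W. König, Ann. Appl. Probab. **10** (2000) 192.
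15. D. Aldous, *Probability Approximations via the Poisson Clumping Heuristic* (Springer, 1989).
16. OpenAI, *Mass and covering exponents for fixed-length honeycomb walks*, preprint (26 September 2026), github.com/openai/math.
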